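\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\pl}{\mathbb{PL}}
\newcommand{\rl}{\mathbb{RL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\lol}{\multimap}
\newcommand{\pF}{\Vdash_{\mathsf{F}}}
\newcommand{\pA}{\Vdash_{\mathsf{A}}}
\newcommand{\pV}{\Vdash_{\mathsf{V}}}
\newcommand{\mr}{\models_{\mathrm{rand}}}
\newcommand{\mg}{\models_{\mathrm{gen}}}
\newcommand{\Fin}{\textup{(\textsc{fin})}}
\newcommand{\Arch}{\textup{(\textsc{arch})}}
\newcommand{\Val}{\textup{(\textsc{val})}}

\begin{document}
\title{Strong Completeness for\\ Polynomial Lawvere Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Polynomial Lawvere logic ($\pl$) and its extension with division are known to be complete for finitely axiomatized theories. We remove the finiteness hypothesis. Since there is a constant for every non-negative real, theories may be uncountable even in a single variable. Over countably many variables, one Archimedean rule gives completeness for all theories of size less than the continuum. The same rule gives completeness for \emph{all} theories when variables are interpreted as random variables. For ordinary models, all theories are covered by one rule with continuum many premises, and fewer premises cannot suffice. The main tool is a general position lemma for semialgebraic sets.

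We also show that countability of the set of variables is necessary. Without it, no system of at most continuum many rule schemes is sound and complete. A bound on the number of premises that works for all sets of variables exists if and only if there is an $\omega_1$-strongly compact cardinal.
\end{abstract}

\section{Introduction}

Quantitative semantics compares programs and processes by their distance. Following Lawvere's account of metric spaces~\cite{Lawvere}, distances can be treated as truth values in $[0,\infty]$. Bacci, Mardare, Panangaden and Plotkin have built propositional logics on this idea: an affine logic~\cite{AL}, Polynomial Lawvere logic ($\pl$)~\cite{PL}, and Rational Lawvere logic ($\rl$)~\cite{RL}, which adds division.

The main theorem of~\cite{PL}, extended to $\rl$ in~\cite{RL}, says that every semantic consequence of a \emph{finite} set of judgements is provable from it. Finite proofs cannot do the same for infinite sets. Yet the intended applications produce infinite theories. The axioms of quantitative equational logic~\cite{QEL}, for instance, come in families indexed by terms and numerical bounds.

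In this paper we determine what has to be added to obtain completeness for arbitrary theories. We consider two rules:
\[
\frac{\{\,\Gamma\vdash n\phi \mid n\in\N\,\}}{\Gamma\vdash\bot\phi}\;\Arch
\qquad
\frac{\{\,\Gamma,(\phi=r)\vdash\psi \mid r\in[0,\infty]\,\}}{\Gamma\vdash\psi}\;\Val
\]
Write $\cc=2^{\aleph_0}$. Our \emph{main contributions}, all proved in ZFC, are the following.
\begin{enumerate}
\item Over countably many variables, \Arch\ gives completeness for every theory of size less than $\cc$, and for every set of affine or polynomial judgements. It gives completeness for \emph{every} theory with respect to random models, in which each axiom holds almost surely (Theorem~\ref{thm:main}).
\item Over countably many variables, \Val\ gives completeness for every theory with respect to the ordinary models (Theorem~\ref{thm:main}). No sound system whose rules have fewer than $\cc$ premises does so (Theorem~\ref{thm:arity}). Thus both the size bound in item~1 and the number of premises of \Val\ are optimal.
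\item Over any set of variables, we characterise provability with \Arch\ topologically (Theorem~\ref{thm:generic}). The rule also yields the exact embedding of quantitative equational logic left open in~\cite{PL} (Proposition~\ref{prop:horn}).
\item Over uncountably many variables, no system of at most $\cc$ rule schemes is sound and complete, however many premises the schemes have (Theorem~\ref{thm:schemes}). A bound on the number of premises, uniform in the set of variables, is equivalent to a large cardinal axiom (Theorem~\ref{thm:large}).
\end{enumerate}
The proofs apply unchanged if connectives with semialgebraic graphs are added, given a sound and finitely complete finitary system for the larger language. So, by~\cite{RL}, all these results hold for $\rl$ too.

\textbf{Related Work.}
The closest results are the finite completeness theorems of~\cite{PL,RL}. For infinite theories, \cite{AL} proves approximate completeness for affine axioms in normal form, in finitely many variables with finite values.

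Infinitary rules have a long history in fuzzy logic~\cite{Hay,Montagna,Vidal,Kulacka}, and \Arch\ is the analogue of Montagna's rule for the storage operator~\cite{Montagna}. Those completeness theorems concern countable languages, and the general Lindenbaum lemma of~\cite{BCL} assumes a countable axiomatization. For countable theories our result is what these methods lead one to expect. The uncountable case needs a different argument. Ours adapts Mycielski's construction of independent perfect sets~\cite{Mycielski}. A precursor is the theorem of~\cite{EKM} that an analytic plane set not covered by countably many lines contains a perfect set with no three collinear points.

The use of Baire category in completeness proofs goes back to Rasiowa and Sikorski~\cite{RS}. The rule \Val\ is a generalised $\omega$-rule in the style of Henkin~\cite{Henkin}, and its completeness is the easy part of Theorem~\ref{thm:main}. The example in Theorem~\ref{thm:arity} is familiar from infinite systems of equations~\cite{Abian}. The diagonal argument for Theorem~\ref{thm:schemes} is inspired by Kurepa's tree of ascending sequences~\cite{Kurepa}. Theorem~\ref{thm:large} adapts the standard ultrafilter arguments for $\omega_1$-strongly compact cardinals; see Bagaria and Magidor~\cite{BM}.

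\textbf{Synopsis.}
Section~\ref{sec:prelim} recalls $\pl$ and introduces random and generic models. Section~\ref{sec:systems} sets up the deduction systems, and Section~\ref{sec:qel} applies them to quantitative equations. Section~\ref{sec:geometry} contains the geometric lemmas. Section~\ref{sec:completeness} proves the completeness theorems, and Section~\ref{sec:uncountable} shows what fails for uncountably many variables. Section~\ref{sec:concl} concludes. The appendix treats the finitary rules.

\section{Preliminaries and Notation}\label{sec:prelim}

We order $[0,\infty]$ in the usual way and put $0\cdot\infty=0$. From real algebra we use two forms of the Tarski--Seidenberg theorem~\cite{BCR}: projections of semialgebraic sets are semialgebraic, and a real closed field extending $\R$ satisfies the same first-order sentences with real parameters as $\R$.

\textbf{Syntax and semantics.}
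Fix a non-empty set $\X$ of variables. Formulas are given by
\[
\phi,\psi::=\bot\mid x\mid r\mid\phi\oplus\psi\mid\phi\lol\psi\mid\phi\psi
\qquad(x\in\X,\ r\in[0,\infty)).
\]
A \emph{model} is a map $\M\colon\X\to[0,\infty]$. It interprets $\bot$ as $\infty$, the constant $r$ as $r$, $\oplus$ as sum and juxtaposition as product. The value of $\phi\lol\psi$ is $0$ if $\M(\phi)\geq\M(\psi)$, and $\M(\psi)-\M(\phi)$ otherwise. When used as a constant, $\infty$ means $\bot$.

A \emph{judgement} $\phi_1,\dots,\phi_n\vdash\psi$ holds in $\M$ if $\sum_i\M(\phi_i)\geq\M(\psi)$. Its \emph{failure set} is the set of models in which it does not hold. A judgement is \emph{polynomial} if $\lol$ does not occur in it, and \emph{affine} if every product in it has the form $r\phi$ with $r<\infty$. A \emph{theory} is any set of judgements. We write $S\models\gamma$ if $\gamma$ holds in all models of $S$.

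\textbf{Statements.}
As in~\cite{PL}, the \emph{comparison} $\phi\geq\psi$ is the formula $(\phi\lol\psi)\bot$. Its value is $0$ (true) if the inequality holds and $\infty$ (false) otherwise. A \emph{statement} is a formula built from comparisons and $\bot$ by $\lol$. On statements $\lol$ is classical implication, and we write it as $\to$. The symbols $\lnot,\land,\lor,=,\neq,>$ are the usual classical abbreviations, and $|\phi|$ stands for $\bot>\phi$.

A statement $A$ used as a judgement means $\vdash A$. Conversely, a judgement $\gamma=(\phi_1,\dots,\phi_n\vdash\psi)$ has the same models as the comparison
\[
[\gamma]:=(\phi_1\oplus\dots\oplus\phi_n\geq\psi),
\]
where the empty sum is $0$.

\textbf{Random and generic models.}
The set $[0,\infty]^\X$ of models is a compact Hausdorff space in the product topology.

\begin{definition}
A \emph{random model} assigns to each variable a $[0,\infty]$-valued random variable, all on one probability space. It satisfies a judgement if the judgement holds almost surely.

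A \emph{generic model} is a non-empty closed set $Y\subseteq[0,\infty]^\X$. It satisfies a judgement if the failure set meets $Y$ in a nowhere dense subset of $Y$.

The corresponding consequence relations are written $\mr$ and $\mg$.
\end{definition}

Ordinary models are the one-point case of both notions.

\section{Deduction Systems for $\pl$}\label{sec:systems}

An \emph{inference} consists of a set $P$ of judgements, its premises, and a conclusion $\gamma$. It is \emph{valid} if $P\models\gamma$. A \emph{system} is a set of inferences. A judgement is \emph{provable} from $S$ if it lies in the least set that contains $S$ and is closed under these inferences. A theory is \emph{consistent} if it does not prove $\vdash\bot$. A system is \emph{sound} if its inferences are valid, and \emph{complete} if $S\models\gamma$ implies that $\gamma$ is provable from $S$, for every $S$ and $\gamma$.

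Any finitary system that is sound, and complete for finite theories, can serve as our base. We fix the one in Table~\ref{tab:rules}, so that nothing depends on a particular earlier presentation.\footnote{Rule (\textsc{d4}) of~\cite{PL} needs a finiteness side condition: for $\phi=\bot$, $r=2$ and $s=1$, its two sides have values $\infty$ and $0$.} Its provability relation is written $\pF$. Adding \Arch\ to it gives $\pA$, and adding \Val\ to it gives $\pV$. Both rules are valid; for \Arch\ this is the identity $\sup_n na=\infty\cdot a$.

\begin{table}[t]
\hrule\medskip
\textsc{Logical rules}
\begin{itemize}
\item From $\gamma$ infer $[\gamma]$, and from $[\gamma]$ infer $\gamma$.
\item From statements $A$ and $A\to B$ infer $B$.
\item Every classical tautology, with comparisons as atoms, is an axiom.
\end{itemize}
\textsc{Arithmetical axioms}
\begin{enumerate}
\item $\geq$ is total and transitive; \ $\bot\geq\phi$; \ $\phi\geq0$; \ $1>0$; \ $|r|$.
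\item $=$ is a congruence for the three binary connectives.
\item The commutative semiring equations for $\oplus$, product, $0$ and $1$, including $0\phi=0$; \ $r\oplus s=(r+s)$; \ $rs=(r\cdot s)$.
\item $(\phi\geq\psi)\to(\phi\oplus\theta\geq\psi\oplus\theta)$; \ $|\theta|\land(\phi\oplus\theta\geq\psi\oplus\theta)\to(\phi\geq\psi)$.
\item $|\phi|\land|\psi|\to|\phi\oplus\psi|\land|\phi\psi|$.
\item $(\phi>0)\land(\psi>0)\to(\phi\psi>0)$; \ $(\phi>0)\to(\phi\bot=\bot)$.
\item $(\phi\geq\psi)\to((\phi\lol\psi)=0)$; \ $(\psi\geq\phi)\to(\phi\oplus(\phi\lol\psi)=\psi)$.
\end{enumerate}
\hrule\medskip
\caption{The finitary system. Here $\phi,\psi,\theta$ are formulas and $r,s\in[0,\infty)$.}
\label{tab:rules}
\end{table}

The next proposition is the finite completeness theorem of~\cite{PL} for this presentation. It is proved in the appendix.

\begin{proposition}\label{prop:fin}
For finite $S$, we have $S\models\gamma$ iff $S\pF\gamma$.
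\end{proposition}

Hence every valid inference with finitely many premises may be used in a proof. We refer to such a step as \Fin.

\begin{lemma}[Deduction]\label{lem:ded}
Let $\Vdash$ be $\pA$ or $\pV$, and let $A$ be a statement. Then
\[
S\cup\{A\}\Vdash(\Gamma\vdash\psi)\quad\text{iff}\quad S\Vdash(A,\Gamma\vdash\psi).
\]
In particular, $S\Vdash\gamma$ iff $S\cup\{\lnot[\gamma]\}$ is inconsistent.
\end{lemma}
\begin{proof}
From right to left, use \Fin. From left to right, add $A$ to the antecedent of every judgement in a derivation. A valid finitary inference stays valid, because in each model $A$ has value $0$ or $\infty$. Instances of \Arch\ and \Val\ stay instances of these rules. The hypothesis $\vdash A$ becomes the tautology $A\vdash A$, and the other hypotheses become consequences of members of $S$ by \Fin. For the last claim, note that $\lnot[\gamma]\vdash\bot$ has the same models as $\gamma$.
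\qed\end{proof}

The Archimedean rule of quantitative equational logic corresponds to
\begin{equation}\label{eq:eps}
\frac{\{\,\Gamma,\tfrac1n\vdash\psi\mid n\geq1\,\}}{\Gamma\vdash\psi}.
\end{equation}
It is derivable from \Arch. Indeed, let $\theta$ be the sum of $\Gamma$. The premises give $1\vdash n(\theta\lol\psi)$ for every $n$ by \Fin. Then \Arch\ gives $1\vdash\bot(\theta\lol\psi)$, and \Fin\ gives $\Gamma\vdash\psi$.

\begin{remark}
In $\pl$, rule~\eqref{eq:eps} is strictly weaker than \Arch. Order $\R[t]$ by the sign of the leading coefficient, and interpret formulas in its non-negative part with $\infty$ adjoined. The rules of Table~\ref{tab:rules} hold there. So does~\eqref{eq:eps}, as there are no positive infinitesimals. But $x=t$ satisfies $|x|$ and all the judgements $x\vdash n$, which \Arch\ refutes.
\end{remark}

\section{Application: Quantitative Equational Logic}\label{sec:qel}

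In the encoding of~\cite{AL,PL}, there is a variable $d_{s,t}$ for each pair of terms, and $s=_r t$ becomes $r\vdash d_{s,t}$. A quantitative equation with finitely many hypotheses then becomes a \emph{Horn judgement}
\[
(r_1\geq x_1),\dots,(r_n\geq x_n),\,r\vdash x\qquad(r,r_i<\infty).
\]
The signature, and hence $\X$, may be uncountable. With \Arch, the term model argument of~\cite{QEL} shows that validity under the encoding coincides with provability, with no loss in the bound $r$.

\begin{proposition}\label{prop:horn}
Let $\X$ be arbitrary. If $S\cup\{\gamma\}$ consists of Horn judgements, then $S\models\gamma$ iff $S\pA\gamma$.
\end{proposition}
\begin{proof}
One direction is soundness. Suppose $S\models\gamma$, with $\gamma$ as displayed above. Let $T$ be $S$ together with the statements $r_i\geq x_i$, and put
\[
\M(y)=\inf\{s<\infty\mid T\pA(s\vdash y)\}.
\]
By \Fin\ and~\eqref{eq:eps}, for finite $s$ we have $\M(y)\leq s$ iff $T\pA(s\vdash y)$. If the hypotheses of a member of $S$ are true in $\M$, they are therefore provable from $T$; so its conclusion is provable, and hence true in $\M$. Thus $\M$ satisfies $S$, and so also $\gamma$. Since $\M(x_i)\leq r_i$ for all $i$, we get $\M(x)\leq r$, that is, $T\pA(r\vdash x)$. Now apply Lemma~\ref{lem:ded}.
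\qed\end{proof}

\section{Definable Sets \& General Position}\label{sec:geometry}

For $x\in\X$ define the coordinate $u_x(\M)=\M(x)/(1+\M(x))$, with value $1$ when $\M(x)=\infty$. These coordinates identify $[0,\infty]^\X$ homeomorphically with $[0,1]^\X$. Call a set of models \emph{definable} if it is the set of models of a statement. We use the same letter for the set and for a statement defining it. Failure sets are definable, and the definable open sets form a base of the topology.

\begin{lemma}\label{lem:def}
A set is definable iff membership in it is determined by the signs of finitely many real polynomials in the coordinates $u_x$. Moreover, if $A$ is definable and $A\cap Y$ has empty interior in a subspace $Y$, then $A\cap Y$ is nowhere dense in $Y$.
\end{lemma}
\begin{proof}
In the coordinates $u$, the graphs of the connectives are semialgebraic. So every definable set has the stated form, by Tarski--Seidenberg.

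Conversely, let $f$ be a polynomial in the $u_x$. Split into finitely many definable cases according to which of its variables are infinite. In each case, clearing denominators gives
\begin{equation}\label{eq:clear}
f=(p_1-p_2)/q,
\end{equation}
where $p_1,p_2$ are polynomials with non-negative coefficients in the finite variables, and $q$ is a product of powers of the factors $1+x$ for those variables. We can read $p_1,p_2,q$ as formulas. The sign of $f$ is then found by comparing $p_1$ and $p_2$.

Finally, the subsets of $Y$ with nowhere dense boundary form a Boolean algebra containing the open sets. This algebra contains $A\cap Y$, which proves the last claim.
\qed\end{proof}

Baire's theorem finds a point outside countably many nowhere dense sets. The next lemma deals with all the definable nowhere dense sets at once, although there may be $\cc$ of them.

\begin{lemma}[General Position]\label{lem:gp}
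Let $\X$ be countable and let $Y\subseteq[0,\infty]^\X$ be non-empty and closed. There is a continuous map $h\colon2^\N\to Y$ such that $h^{-1}(A)$ is finite for every definable $A$ with $A\cap Y$ nowhere dense in $Y$.
\end{lemma}
\begin{proof}
Fix a metric for the compact space $Y$. Throughout, ``open'' means open in $Y$. Enumerate $\X$, and let $V_n$ be the finite-dimensional space of real polynomials of degree at most $n$ in the first $n$ coordinates (in all of them, if there are fewer).

For a non-empty open set $U$, let $d_n(U)\geq1$ be the dimension of the space $V_n|_U$ of restrictions to $U$. Call $U$ \emph{$n$-stable} if every $f\in V_n$ that vanishes on a non-empty open subset of $U$ vanishes on $U$. Every non-empty open set contains an $n$-stable one: take a non-empty open subset with least $d_n$. Non-empty open subsets of $n$-stable sets are $n$-stable.

\smallskip\noindent\emph{Claim.}
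Let $U$ be $n$-stable, let $d=d_n(U)$, and let $U_1,\dots,U_d\subseteq U$ be non-empty and open. The $U_i$ can be shrunk to non-empty open sets so that every $f\in V_n$ with a zero in each $U_i$ vanishes on $U$.

\smallskip
To prove the claim, choose points $y_i\in U_i$ in turn. Suppose that the functions in $V_n|_U$ vanishing at $y_1,\dots,y_{i-1}$ form a space of dimension $d-i+1>0$. By stability, a non-zero member of this space is non-zero at some $y_i\in U_i$. This choice lowers the dimension by one. So, for a basis $f_1,\dots,f_d$ of $V_n|_U$, we obtain $\det(f_j(y_i))\neq0$. The determinant stays non-zero when each $y_i$ varies in a small enough neighbourhood. These neighbourhoods are as claimed.

We now choose non-empty open sets $U_s$, for finite binary words $s$, such that:
\begin{enumerate}
\item[(a)] $U_s$ is $|s|$-stable, has diameter at most $2^{-|s|}$, and contains the closures of $U_{s0}$ and $U_{s1}$;
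\item[(b)] if $|s|=n<m$, $d=d_n(U_s)$, and $t_1,\dots,t_d$ are distinct extensions of $s$ of length $m$, then every $f\in V_n$ with a zero in each $U_{t_i}$ vanishes on $U_s$.
\end{enumerate}
The sets need not be disjoint. At level $m$, first choose sets as required by (a). Then apply the claim to each of the finitely many instances of (b) for this $m$. Shrinking the sets of level $m$ preserves (a) and the instances already treated.

Let $h(z)$ be the unique point of $\bigcap_mU_{z|m}$. By (a), $h$ is well defined and continuous.

Let $A$ be as in the statement, determined by the signs of $f_1,\dots,f_k\in V_n$. Suppose $h(z)\in A$, and put $s=z|n$. If each $f_j$ were either non-zero at $h(z)$ or identically zero on $U_s$, all the signs would be constant near $h(z)$, and $A\cap Y$ would have an interior point. So some $f_j$ is zero at $h(z)$ but not identically zero on $U_s$.

For given $s$ and $j$, this happens for fewer than $d_n(U_s)$ sequences $z$ extending $s$. Otherwise, $d_n(U_s)$ of them would have distinct prefixes of some length $m>n$, contradicting (b). Hence $|h^{-1}(A)|\leq k\,2^n\dim V_n$.
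\qed\end{proof}

\section{Completeness and Incompleteness for Arbitrary Theories}\label{sec:completeness}

We begin with a lower bound, which strengthens the incompleteness theorem of~\cite{PL} from finitary rules to all rules with fewer than $\cc$ premises.

\begin{theorem}[Incompleteness]\label{thm:arity}
The theory $\{x\neq r\mid r\in[0,\infty]\}$ has no model, but is consistent in every sound system whose inferences have fewer than $\cc$ premises.
\end{theorem}
\begin{proof}
It clearly has no model. Let $\M_r$ give every variable the value $r$. Let $G$ be the set of judgements that hold in $\M_r$ for all but finitely many $r$. It contains the theory, but not $\vdash\bot$. If $\gamma$ is a consequence of fewer than $\cc$ members of $G$, then it fails in $\M_r$ for fewer than $\cc$ values $r$. By Lemma~\ref{lem:def}, these values form a finite union of points and intervals, and hence a finite set. So $\gamma\in G$, and $G$ is closed under the system.
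\qed\end{proof}

Our main theorem matches this bound from both sides.

\begin{theorem}[Strong Completeness]\label{thm:main}
Let $\X$ be countable, let $S$ be any theory and let $\gamma$ be any judgement.
\begin{enumerate}
\item $S\mr\gamma$ iff $S\pA\gamma$.
\item If $|S|<\cc$, then $S\models\gamma$ iff $S\pA\gamma$. More generally, this holds whenever fewer than $\cc$ members of $S$ are neither affine nor polynomial.
\item $S\models\gamma$ iff $S\pV\gamma$.
\end{enumerate}
\end{theorem}

For parts 1 and 2, we first produce a generic model, and then extract random and ordinary models from it by Lemma~\ref{lem:gp}. The first step needs no restriction on the variables.

\begin{theorem}[Generic Completeness]\label{thm:generic}
For every $\X$, $S$ and $\gamma$, we have $S\mg\gamma$ iff $S\pA\gamma$.
\end{theorem}

Given a theory $T$, call a definable set $B$ \emph{excluded} if $T\pA\lnot B$. By \Fin, this does not depend on the statement defining $B$, and excluded sets are closed under finite unions and definable subsets.

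\begin{lemma}[Covering]\label{lem:cover}
A definable set that is covered by open excluded sets is excluded.
\end{lemma}
\begin{proof}
For a compact definable set, take a finite subcover. In general, by Lemma~\ref{lem:def}, the set is a finite union of sign cells of a finite family of polynomials. We include $1-u_x$ in this family for each variable $x$ involved. It suffices to treat one non-empty cell, which after changes of sign has the form
\[
B=\{f_1=\dots=f_k=0,\ g_1>0,\dots,g_l>0\}.
\]
Put $g=g_1\cdots g_l$, with $g=1$ if $l=0$. For $n\geq1$, the set
\[
K_n=\{f_1=\dots=f_k=0,\ g_1\geq0,\dots,g_l\geq0,\ g\geq1/n\}
\]
is a compact definable subset of $B$. So it is excluded.

Each variable involved is either finite throughout $B$ or infinite throughout $B$. Hence $g=(p_1-p_2)/q$ on $B$, as in~\eqref{eq:clear}. Let $\phi=p_2\lol p_1$. On $B$, the value of $q$ is finite, and $\phi$ has value $qg>0$. On $B\setminus K_n$ we have $n\phi<q$. So $\lnot K_n$ yields $B,q\vdash n\phi$ by \Fin; the case $n=0$ is trivial. By \Arch, $T$ proves
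\[
B,q\vdash\bot\phi.
\]
This judgement fails at every point of $B$, so \Fin\ gives $\lnot B$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:generic}]
Every inference of the system is valid and has countably many premises. If a generic model $Y$ satisfies the premises, the conclusion fails only on a meagre subset of $Y$. This subset has empty interior by Baire's theorem, and is nowhere dense by Lemma~\ref{lem:def}. This proves soundness.

Now suppose that $S$ does not prove $\gamma$. By Lemma~\ref{lem:ded}, $T=S\cup\{\lnot[\gamma]\}$ is consistent. Let $Y$ be the complement of the union of all open excluded sets. The whole space is not excluded, so $Y$ is non-empty by Lemma~\ref{lem:cover}.

Let $A$ be the failure set of a member of $T$. Then $A$ is excluded. Suppose that $\emptyset\neq U\cap Y\subseteq A$ for some definable open set $U$. The set $U\setminus A$ is disjoint from $Y$, so it is excluded by Lemma~\ref{lem:cover}. Then $U$ is excluded too, contrary to $U\cap Y\neq\emptyset$. Thus $A\cap Y$ has empty interior in $Y$, and is nowhere dense.

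So $Y$ is a generic model of $T$. It cannot also satisfy $\gamma$, since it is not a union of two nowhere dense sets.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The implications from right to left are soundness. In part~1, this uses the fact that a countable union of null sets is null. For the converses, suppose that $\gamma$ is not provable from $S$ in the relevant system. Then $T=S\cup\{\lnot[\gamma]\}$ is consistent in that system, and we must find a model of $T$ of the appropriate kind.

\smallskip\noindent\emph{Part 1.}
By Theorem~\ref{thm:generic}, $T$ has a generic model $Y$. Take $h\colon2^\N\to Y$ from Lemma~\ref{lem:gp}. Each member of $T$ holds in $h(z)$ for all but finitely many $z$. With the coin-tossing measure on $2^\N$, the random variables $z\mapsto h(z)(x)$ therefore form a random model of $T$.

\smallskip\noindent\emph{Part 2.}
Suppose $|S|<\cc$, and take $h$ as above. Fewer than $\cc$ finite sets do not cover $2^\N$, so some $h(z)$ is a model of $T$.

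For the more general claim, give $[0,\infty]$ the topology of the disjoint sum $\{0\}\sqcup(0,\infty)\sqcup\{\infty\}$. The resulting product topology on models is second countable. Fix the summand in which each variable of a formula lies. By induction, an affine formula is then either identically $\infty$, or finite and continuous. Likewise, a polynomial formula is identically $0$, identically $\infty$, or continuous with values in $(0,\infty)$. So affine and polynomial judgements have open failure sets in this topology. By second countability, any set of such judgements has the same models as a countable subset. Thus $S$ has the same models as a subset of size less than $\cc$, and the previous case applies.

\smallskip\noindent\emph{Part 3.}
If $T'$ is consistent and $x$ is a variable, then $T'\cup\{x=r\}$ is consistent for some $r\in[0,\infty]$. Otherwise $T'$ proves $(x=r)\vdash\bot$ for every $r$ by Lemma~\ref{lem:ded}, and hence proves $\vdash\bot$ by \Val.

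Enumerate $\X$ as $x_0,x_1,\dots$ and choose $r_0,r_1,\dots$ in turn so that each theory $T_n=T\cup\{x_i=r_i\mid i\leq n\}$ is consistent. Put $\M(x_i)=r_i$. If a member of $T$ with variables among $x_0,\dots,x_n$ failed in $\M$, then $T_n$ would be inconsistent by \Fin. So $\M$ is a model of $T$.
\qed\end{proof}

A proof using \Arch\ depends on only countably many hypotheses. So there is nothing to be gained from rules of size strictly between $\aleph_0$ and $\cc$.

\begin{corollary}
Let $\X$ be countable. Every valid inference with fewer than $\cc$ premises is derivable with \Arch, and its conclusion follows from countably many of its premises.
\end{corollary}

Uncountably many variables can be allowed if the axioms are mostly closed conditions.

\begin{corollary}
Let $\X$ be arbitrary and let $S=S_0\cup S_1$. Suppose that each member of $S_0$ defines a closed subset of the compact space $[0,\infty]^\X$, and that $S_1$ has size less than $\cc$ and mentions countably many variables. Then $S\models\gamma$ iff $S\pA\gamma$, for every $\gamma$.
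\end{corollary}
\begin{proof}
Suppose that $\gamma$ is not provable, and let $Y$ be a generic model of $S\cup\{\lnot[\gamma]\}$. Each member of $S_0$ holds on a dense closed subset of $Y$, hence on all of $Y$. Project $Y$ onto a non-empty countable set of variables containing those of $T_1=S_1\cup\{\lnot[\gamma]\}$. The image $Y'$ is compact. A non-empty open subset of $Y'$ has a non-empty open preimage in $Y$, so $Y'$ is a generic model of $T_1$ by Lemma~\ref{lem:def}. By Lemma~\ref{lem:gp}, some point of $Y'$ satisfies $T_1$. Any preimage of it in $Y$ satisfies $S$ but not $\gamma$.
\qed\end{proof}

\section{Uncountably Many Variables}\label{sec:uncountable}

It remains to ask whether better rules would remove the hypothesis on $\X$ from Theorem~\ref{thm:main}. We show that they would not.

A \emph{substitution} $\sigma$ maps each variable to a formula. The \emph{scheme} of an inference $(P,\gamma)$ over $\X$ is the set of all its instances $(\sigma P,\sigma\gamma)$. There is no bound on the size of $P$. Different choices of constants give different schemes, which is why we allow $\cc$ schemes below.

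\begin{theorem}[No Schematic Axiomatization]\label{thm:schemes}
Let $\X$ be uncountable. Consider a system consisting of all valid inferences that mention countably many variables, together with the schemes of inferences $(P_i,\gamma_i)$, for $i\in J$.
\begin{enumerate}
\item If $|J|\leq\cc$ and $P_i\models\gamma_i$ for all $i$, then some consistent theory has no model.
\item If $J$ is countable and $P_i\mr\gamma_i$ for all $i$, then some consistent theory has no random model.
\end{enumerate}
\end{theorem}

The theory will describe a process of length $\omega_1$ that tries to write down a counterexample to one of the schemes, and may restart finitely many times. It has no model because the last attempt would have to succeed. It is consistent because, at any countable stage, a new attempt can copy any given instance of a scheme.

\begin{proof}
By repeating schemes or adding a trivial one, we may take $J=[0,\infty]$ in part~1 and $J=\N$ in part~2. Put $R_i=P_i\cup\{\lnot[\gamma_i]\}$. This theory has no model, and in part~2 it has no random model. For each judgement $\rho$, fix a non-empty finite set $V(\rho)\subseteq\X$ containing its variables.

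\paragraph{Step 1 (The theory).}
Since $|\X|=|\X\times\omega_1|$, we can list the variables, without repetition, as
\[
k^\alpha,\quad j^\alpha,\quad c^\alpha_x,\quad y^\alpha_x\qquad(\alpha<\omega_1,\ x\in\X).
\]
We call $\alpha$ the \emph{level} of these variables. Informally, $k^\alpha$ numbers the current attempt and $j^\alpha$ names its scheme. The equation $c^\alpha_x=0$ signals that the attempt has announced the value $y^\alpha_x$ for $x$. Let $\rho^\alpha$ be $[\rho]$ with each variable $x$ replaced by $y^\alpha_x$.

The condition $v\in\N$ is expressed by the countably many statements $|v|$ and $\lnot(v>n\land n+1>v)$, for $n\in\N$. Let $D$ consist of the following statements, for all $\alpha<\beta<\omega_1$, $x\in\X$, $i\in J$ and $\rho\in R_i$:
\begin{align*}
&k^\alpha\in\N,\quad c^\alpha_x\in\N,\quad\text{and, in part 2 only, } j^\alpha\in\N;\tag{D1}\\
&k^\beta\geq k^\alpha,\qquad (k^\alpha=k^\beta)\to(j^\alpha=j^\beta);\tag{D2}\\
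&(k^\alpha=k^\beta)\land(c^\alpha_x=c^\beta_x)\to(c^\alpha_x=0)\land(y^\alpha_x=y^\beta_x);\tag{D3}\\
&(j^\alpha=i)\land\textstyle\bigwedge_{x\in V(\rho)}(c^\alpha_x=0)\to\rho^\alpha.\tag{D4}
\end{align*}

\paragraph{Step 2 (Unsatisfiability).}
Suppose that $D$ has a random model, which in part~1 we take to be an ordinary model. The expectation of $k^\alpha/(1+k^\alpha)$ is non-decreasing in $\alpha<\omega_1$, so it is constant from some $\alpha_0$ on. By (D2), for each $\alpha\geq\alpha_0$ we have $k^\alpha=k^{\alpha_0}$ and $j^\alpha=j^{\alpha_0}$ almost surely. In either part, the event $j^{\alpha_0}=i$ has positive probability for some $i\in J$. Condition on this event.

Fix $x$. For each integer $m\geq1$, the events $c^\alpha_x=m$, for $\alpha\geq\alpha_0$, have pairwise null intersections by (D3). So only countably many of them have positive probability. By (D1), there is therefore a countable $\alpha_x\geq\alpha_0$ such that, for each $\alpha\geq\alpha_x$, almost surely $c^\alpha_x=0$. By (D3), for each such $\alpha$ we also have $y^\alpha_x=y^{\alpha_x}_x$ almost surely.

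Interpret each $x$ as $y^{\alpha_x}_x$. For $\rho\in R_i$, axiom (D4) at level $\max_{x\in V(\rho)}\alpha_x$ shows that $\rho$ holds almost surely. We obtain a random model of $R_i$, which in part~1 is an ordinary one. This is a contradiction.

\paragraph{Step 3 (Extending partial models).}
A \emph{run} of length $\ell<\omega_1$ is an assignment to the variables of level less than $\ell$ such that
\begin{itemize}
\item every member of $D$ whose variables are all assigned holds, and
\item the values of the $k^\alpha$, for $\alpha<\ell$, are bounded by a natural number.
\end{itemize}
The empty assignment is a run. A run \emph{falsifies} a judgement if it assigns all its variables and makes it false.

\smallskip\noindent\emph{Claim.}
For every run $w$, every $i\in J$, every substitution $\sigma$ and every $\lambda<\omega_1$, some run of length at least $\lambda$ extends $w$ and falsifies a member of $\sigma R_i$.

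\smallskip
Let $\ell$ be the length of $w$, and let $n\in\N$ exceed all its $k$-values. For each $x$, choose a countable ordinal $\tau_x\geq\max(\ell,\lambda)$ strictly above the levels of all variables of $\sigma(x)$. Extend $w$ to a model $\M$ by recursion on the level $\alpha\geq\ell$:
\begin{itemize}
\item put $k^\alpha=n$ and $j^\alpha=i$;
\item for the countably many $\alpha$ with $\ell\leq\alpha<\tau_x$, give the $c^\alpha_x$ distinct positive integer values, and put $y^\alpha_x=0$;
\item for $\alpha\geq\tau_x$, put $c^\alpha_x=0$ and $y^\alpha_x=\M(\sigma(x))$.
\end{itemize}
The last value depends only on levels below $\tau_x$, so the recursion is legitimate. The model $\M$ satisfies (D1)--(D3). Here, for $\alpha<\ell\leq\beta$, the implications in (D2) and (D3) hold because $k^\alpha<k^\beta$.

Put $\tau_\rho=\max_{x\in V(\rho)}\tau_x$. As $R_i$ has no model, $\sigma\rho$ fails in $\M$ for some $\rho\in R_i$. Choose such a $\rho$ with $\eta=\tau_\rho$ least, and let $w'$ be the restriction of $\M$ to the levels below $\eta$. Then $\eta\geq\max(\ell,\lambda)$, and $w'$ assigns all the variables of $\sigma\rho$.

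To see that $w'$ is a run, it remains to check (D4) at a level $\alpha$ with $\ell\leq\alpha<\eta$. If the hypothesis of (D4) holds there for a judgement $\rho'$, then $\rho'\in R_i$ and $\tau_{\rho'}\leq\alpha<\eta$. By minimality of $\eta$, $\M$ satisfies $\sigma\rho'$. Since $y^\alpha_x=\M(\sigma(x))$ for $x\in V(\rho')$, it also satisfies $(\rho')^\alpha$. This proves the claim.

\paragraph{Step 4 (Consistency).}
Let $G$ be the set of judgements that no run falsifies. It contains $D$, but not $\vdash\bot$. We show that $G$ is closed under the system: whenever a run $w$ falsifies the conclusion of an inference, some run falsifies a premise.

For a valid inference with countably many variables, use the claim to extend $w$ to a run that assigns all of them. By validity, this run falsifies a premise.

For an instance $(\sigma P_i,\sigma\gamma_i)$, use the claim to extend $w$ to a run falsifying a member of $\sigma R_i$. This member is not $\lnot[\sigma\gamma_i]$, which $w$ already makes true. So it belongs to $\sigma P_i$.

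Hence $D$ is consistent.
\qed\end{proof}

For countable $\X$, the system defining $\pV$ has $\cc$ inferences and is closed under substitution. Theorems~\ref{thm:main} and~\ref{thm:schemes} thus give an exact boundary.

\begin{corollary}
$\pl$ over $\X$ has a sound and complete system consisting of at most $\cc$ schemes iff $\X$ is countable.
\end{corollary}

Finally, allow arbitrarily many rules, and ask only for a bound on the number of premises. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete proper filter, on any set, extends to a countably complete ultrafilter~\cite{BM}.

\begin{theorem}\label{thm:large}
For a regular uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item For every $\X$, there is a sound and complete system for $\pl$ over $\X$ whose inferences have fewer than $\kappa$ premises.
\item $\kappa$ is $\omega_1$-strongly compact.
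\end{enumerate}
\end{theorem}
\begin{proof}
Assume 1, and let $\mathcal F$ be a $\kappa$-complete proper filter on a set $I$. Take a variable $x_f$ for each $f\colon I\to\N$, and define $\M_i(x_f)=f(i)$ for $i\in I$. Write $x_A$ for the variable of the indicator function of $A\subseteq I$. Let $G$ be the set of judgements $\rho$ such that $\{i\mid\M_i\text{ satisfies }\rho\}\in\mathcal F$. It omits $\vdash\bot$ and is closed under valid inferences with fewer than $\kappa$ premises. By~1, it has a model $\M$.

Put $\mathcal U=\{A\mid\M(x_A)=1\}$. For all $A,B\subseteq I$, the theory $G$ contains
\[
(x_A=0)\lor(x_A=1),\qquad x_A\oplus x_{I\setminus A}=1,\qquad x_{A\cap B}=x_Ax_B,
\]
and it contains $x_A=1$ for $A\in\mathcal F$. So $\mathcal U$ is an ultrafilter extending $\mathcal F$. For each $f$, the theory $G$ also contains the statements expressing $x_f\in\N$, and the statements $(x_f=n)\to(x_{f^{-1}(n)}=1)$. Hence every countable partition of $I$ has a part in $\mathcal U$, and $\mathcal U$ is countably complete.

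Assume 2. It suffices to show that $S\models\gamma$ implies $s\models\gamma$ for some $s\subseteq S$ with $|s|<\kappa$. Suppose that there is no such $s$. Let $I$ be the set of subsets of $S$ of size less than $\kappa$, and choose a model $\M_s$ of $s\cup\{\lnot[\gamma]\}$ for each $s\in I$. By regularity, the sets $\{s\in I\mid s\supseteq t\}$, for $t\in I$, generate a $\kappa$-complete proper filter. Extend it to a countably complete ultrafilter $\mathcal U$.

Every map $I\to[0,\infty]$ is constant on a member of $\mathcal U$, since $\mathcal U$ decides its comparison with each rational. Let $\M(x)$ be this constant for the map $s\mapsto\M_s(x)$. On any finite set of variables, $\M$ agrees with $\M_s$ for all $s$ in some member of $\mathcal U$. So $\M$ satisfies $S$ but not $\gamma$, that is, $S\not\models\gamma$.
\qed\end{proof}

Every cardinal above an $\omega_1$-strongly compact cardinal is again one. So some uniform bound on the number of premises exists iff there is an $\omega_1$-strongly compact cardinal. Such a cardinal yields a non-principal countably complete ultrafilter, and hence a measurable cardinal. In particular, there is no such bound in G\"odel's constructible universe.

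\section{Conclusions}\label{sec:concl}

Over countably many variables, the finiteness hypothesis in the completeness theorems for $\pl$ and $\rl$ can be removed at the price of one infinitary rule. The Archimedean rule captures almost sure consequence for all theories, and ordinary consequence for theories of size less than the continuum. Ordinary consequence for all theories requires exactly continuum many premises. Over uncountably many variables, the Archimedean rule remains complete for generic models and for quantitative equations, but no system of continuum many schemes captures ordinary consequence.

We have not determined the least number of schemes needed for a given uncountable set of variables. For $\aleph_1$ variables it lies between $\cc^+$, by Theorem~\ref{thm:schemes}, and $2^\cc$, the number of all inferences.

\appendix
\section{Appendix}

For the finitary system we use the classical method of embedding an ordered integral domain in a real closed field.

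\begin{proof}[of Proposition~\ref{prop:fin}]
Soundness follows by inspection of Table~\ref{tab:rules}. Suppose that $S$ is finite and does not prove $\gamma$. By the logical rules and classical propositional completeness, there is a truth assignment to the comparisons that makes all arithmetical axioms true, makes $[\rho]$ true for every $\rho\in S$, and makes $[\gamma]$ false.

Identify formulas $\phi$ and $\psi$ when $\phi=\psi$ is true under this assignment. By axioms 1--3, the quotient $Q$ is a commutative semiring with an operation $\lol$ and a total order, with least element $0$ and greatest element $\bot$.

Let $Q_0=Q\setminus\{\bot\}$. By axioms 1 and 4--6, this is a subsemiring containing the real constants, with cancellative addition and no zero divisors. For $a,b\in Q_0$, axioms 4 and 7 show that $b\geq a$ iff $b=a\oplus d$ for some $d\in Q_0$. So the ring of differences of $Q_0$ is a totally ordered integral domain whose non-negative part is $Q_0$. By axiom 3 and $1>0$, the constants embed the ordered field $\R$ in this domain. Let $K$ be the real closure of its ordered field of fractions.

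Send $\bot$ to $\infty$. We check that this embeds $Q$ in $K_{\geq0}\cup\{\infty\}$, with the operations defined as on $[0,\infty]$. Axioms 1, 3 and 4 give $a\oplus\bot=\bot$. Axioms 3 and 6 give $0\bot=0$, and $a\bot=\bot$ for $a>0$. If $a\geq b$, axiom 7 gives $a\lol b=0$. If $a<b$, it gives $a\oplus(a\lol b)=b$. In that case $a\lol b=b-a$ when $b\in Q_0$, and $a\lol b=\bot$ when $b=\bot$, by axiom 5.

Mapping each variable to its class thus gives an assignment in $K_{\geq0}\cup\{\infty\}$ that satisfies $S$ but not $\gamma$. As $S$ is finite, the existence of such an assignment is expressed by a first-order sentence about ordered fields, with real parameters. By Tarski--Seidenberg this sentence holds in $\R$. Hence $S\not\models\gamma$.
\qed\end{proof}

\end{document}
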